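\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\newcommand*{\ehk}{e_{\mathrm{HK}}}
\newcommand*{\fm}{\mathfrak{m}}
\newcommand*{\fn}{\mathfrak{n}}
\newcommand*{\bbP}{\mathbb{P}}
\newcommand*{\ad}{\operatorname{ad}}

\begin{document}

\title[Hilbert-Kunz multiplicity of smooth hypersurfaces]{The order of magnitude
of the Hilbert-Kunz multiplicity of a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant factor, the Hilbert-Kunz multiplicity of the cone over every smooth hypersurface of degree $d$ in $\bbP^{n-1}$ in large characteristic. It has order $\max\{1,d/\sqrt n\}$. Moreover, its distance to the $F$-signature decays exponentially in $n/d^2$, and no faster.
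\end{abstract}

\maketitle

\section{Introduction}

The Hilbert-Kunz multiplicity $\ehk$ and the $F$-signature $s$ are the basic numerical measures of a singularity in characteristic $p$ (see \cite{Mon83, HL02, Tuc12}). They satisfy $s \leq 1 \leq \ehk$, with equalities for regular rings. Both are very hard to compute. Already for the cone over a smooth hypersurface of degree $d$ in $\bbP^{n-1}$, it is an open problem to describe their behavior as $p$ tends to infinity.

Much is known for special equations. Han and Monsky treated diagonal hypersurfaces in \cite{HM93}, and Gessel and Monsky computed the limit of their Hilbert-Kunz multiplicities in \cite{GM10}. For $F$-signatures and further asymptotics of these hypersurfaces we refer to \cite{CSTZ24, Men25, Cas26}. Buchweitz and Chen proved in \cite{BC97} that every hypersurface satisfies $\ehk \geq d\beta_n$, where
$$\beta_n := \frac1\pi \int_{-\infty}^{\infty} \Big(\frac{\sin t}{t}\Big)^n dt$$
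has order $1/\sqrt n$.

Upper bounds for all smooth hypersurfaces are harder to obtain, since semicontinuity passes information from the diagonal equation only to the general one. For smooth plane curves, stability of vector bundles shows that $\ehk$ tends to $3d/4$ (see \cite{Tri05, Tri07}). Hyperplane sections turn this into an upper bound in all dimensions, but that bound does not decrease with $n$. Liu and Pande showed in \cite{LP26} that $s$ stays away from zero as $p$ grows if $n$ is exponentially large in $d$. We prove that the lower bound of Buchweitz and Chen, together with $\ehk \geq 1$, gives the correct order for every smooth hypersurface.

\begin{thm}(See Theorem \ref{thm-main})
Let $n,d \geq 2$ and $u = n/d^2$. The cone over any smooth hypersurface of degree $d$ in $\bbP^{n-1}$ satisfies
$$d\beta_n \leq \ehk \leq 1 + 2(d-1)\beta_n + o(1)$$
as $p \to \infty$, uniformly in the equation. The summand $1$ can be omitted if $d>n$. For all $p$ larger than a constant depending on $n$ and $d$ we have
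$$\tfrac12\, u^{-1/2} e^{-2u} \leq \ehk - s \leq 40\, u^{-1/2} e^{-u/100}.$$
\end{thm}

In particular, both invariants are close to $1$ precisely when $d$ is small compared to $\sqrt n$. We also obtain explicit bounds in every characteristic. Smoothness is essential, because adding variables that do not occur in the equation changes neither invariant. The result falls short of the full problem above. We prove neither that the limits exist nor that they agree with those of the diagonal equation.

The proof compares two filtrations of $k[x_1,\ldots,x_n]/(x_1^q,\ldots,x_n^q)$. One comes from the Jordan blocks of the equation, as in \cite{HM93}. The other is given by the powers of the maximal ideal. Differentiation shows that powers of the Jacobian ideal annihilate the subquotients of the first filtration. Differentiating modulo Frobenius powers is a familiar device for isolated singularities (see \cite{FW89, BS15}). We then bound the size of these subquotients by the Sperner property of products of chains, in the way used for Dilworth numbers in \cite{Wat87}.

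Section \ref{sec:blocks} expresses the two invariants through Jordan blocks. The required facts on truncated polynomial rings are collected in Section \ref{sec:truncated}. The main theorem is proved in Section \ref{sec:main}.

\subsection*{Notation}

The field $k$ is algebraically closed of characteristic $p>0$, and $q=p^e$ with $e \geq 1$. We write $S = k[x_1,\ldots,x_n]$ and $\fm = (x_1,\ldots,x_n)$. The ring $T_q = S/(x_1^q,\ldots,x_n^q)$ does not depend on the choice of linear coordinates. By $f \in S$ we denote a nonzero form of degree $d \geq 2$, by $f_1,\ldots,f_n$ its partial derivatives, and by $J$ the ideal that they generate. We call $f$ \textit{smooth} if $J+(f)$ is $\fm$-primary.

\section{Frobenius Invariants and Jordan Blocks}
\label{sec:blocks}

Multiplication by $f$ is a homogeneous endomorphism of $T_q$ with $f^q=0$. Thus $T_q$ has a homogeneous basis that is a union of Jordan blocks
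$$v, fv, \ldots, f^{b-1}v, \qquad f^b v = 0,$$
of sizes $1 \leq b \leq q$. The number of all blocks and the number of blocks of size $q$ are
$$b_q(f) = \dim T_q/fT_q, \qquad a_q(f) = \dim f^{q-1}T_q.$$
The first number is the Hilbert-Kunz function of $S/(f)$. The second is the colength of $(x_1^q,\ldots,x_n^q):f^{q-1}$, which is the Frobenius splitting number of $S/(f)$ at the origin (see \cite{AE05}).

\begin{defi}
The \textit{Hilbert-Kunz multiplicity} and the \textit{$F$-signature} of $f$ are
$$\ehk(f) := \lim_{q\to\infty} \frac{b_q(f)}{q^{n-1}}, \qquad
s(f) := \lim_{q\to\infty} \frac{a_q(f)}{q^{n-1}}.$$
We put $\delta(f) := \ehk(f)-s(f)$.
\end{defi}

These limits exist by \cite{Mon83} and \cite{HL02, Tuc12}. In suitable coordinates $f$ is monic in $x_n$. This gives $b_q(f) \leq dq^{n-1}$, and hence $\delta(f) \leq \ehk(f) \leq d$.

Each block of size less than $q$ contributes one dimension to the $S/(f)$-module
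$$H_q(f) := \ker(f : T_q \to T_q)/f^{q-1}T_q,$$
and the other blocks contribute nothing. Therefore,
\begin{align}
\label{eq:delta}
\delta(f) = \lim_{q\to\infty} \frac{\dim H_q(f)}{q^{n-1}}.
\end{align}

The Jacobian ideal acts on the blocks as follows.

\begin{lem}
\label{lem:commutator}
Let $\alpha \in \mathbb{N}^n$ with $a := |\alpha| < q$, and let
$$g = \binom{a}{\alpha_1,\ldots,\alpha_n} f_1^{\alpha_1}\cdots f_n^{\alpha_n}.$$
Then the following holds for all $v \in T_q$.
\begin{enumerate}
\item If $fv=0$, then $gv \in f^aT_q$.
\item If $f^av=0$, then $gv \in fT_q$.
\end{enumerate}
\begin{proof}
Let $\partial^{[\alpha]}$ be the Hasse derivative. It commutes with all $x_i^q$ because $\alpha_i<q$, so it acts on $T_q$. For an operator $D$ put $\ad(D)=Df-fD$. The map $\ad$ is left $S$-linear and lowers the order of a differential operator. By the Leibniz rule
$$\ad(\partial^{[\alpha]}) = \sum_{\alpha_i>0} f_i\,\partial^{[\alpha-e_i]} + (\text{terms of order at most } a-2).$$
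Iterating this formula gives $\ad^a(\partial^{[\alpha]}) = g$. In other words,
$$gv = \sum_{i=0}^a (-1)^{a-i}\binom ai f^{a-i}\,\partial^{[\alpha]}(f^iv).$$
If $fv=0$, only the term $i=0$ remains. If $f^av=0$, the term $i=a$ vanishes and all others are divisible by $f$.
\end{proof}
\end{lem}

\section{Truncated Polynomial Rings}
\label{sec:truncated}

Let $r \geq 2$ and let $\Lambda = k[z_1,\ldots,z_r]/(z_1^q,\ldots,z_r^q)$ with maximal ideal $\fn$. We write $w_r(q) := \max_j \dim \Lambda_j$. The maximum is attained in the middle degree.

By Fourier inversion, $\beta_r$ is the density at $r/2$ of a sum of $r$ independent uniform variables in $[0,1]$. Counting lattice points in slices of a cube shows that $\dim \Lambda_j/q^{r-1}$ tends to $\beta_r$ whenever $q \to \infty$ and $j/q \to r/2$. In particular,
\begin{align}
\label{eq:width}
\lim_{q\to\infty} w_r(q)/q^{r-1} = \beta_r.
\end{align}
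Here $q$ may run through all positive integers. The number $\sqrt r\,\beta_r$ is the volume of a central hyperplane section of the unit cube. Such a volume is at least $1$ by \cite{Hen79} and at most $\sqrt2$ by \cite{Bal86}. Hence
\begin{align}
\label{eq:beta}
1/\sqrt r \leq \beta_r \leq \sqrt{2/r}.
\end{align}

We need the following classical theorem.

\begin{thm}[{\cite{BTK51}}]
\label{thm:sperner}
A set of nonzero monomials of $\Lambda$, none of which divides another, has at most $w_r(q)$ elements.
\end{thm}

\section{Main Result}
\label{sec:main}

We can now state the complete result.

\begin{thm}
\label{thm-main}
Let $f$ be a smooth form of degree $d \geq 2$ in $n \geq 2$ variables, and put $u = n/d^2$.
\begin{enumerate}
\item In every characteristic $p$ we have
$$\pi e^{-2u} \leq \delta(f) \leq d \cdot 2^{-\lfloor (\min\{n,p\}-1)/(32d^2) \rfloor}.$$
\item Let $\epsilon=0$ if $d>n$, and $\epsilon=1$ otherwise. Then
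$$d\beta_n \leq \ehk(f) \leq \epsilon + 2(d-1)\beta_n + o(1),$$
where the error depends only on $n$, $d$ and $p$, and tends to zero as $p \to \infty$.
\item There is a constant $p_0(n,d)$ such that for $p \geq p_0(n,d)$ we have
$$\tfrac12\, u^{-1/2} e^{-2u} \leq \delta(f) \leq 40\, u^{-1/2} e^{-u/100}.$$
\end{enumerate}
\end{thm}

All upper bounds are applications of the next proposition. Its first step is the standard bound for the Dilworth number (see \cite{Wat87}).

\begin{prop}
\label{basic-prop}
Let $M$ be a subquotient of the $\Lambda$-module $\Lambda^{\oplus h}$ with $\fn^LM=0$. Then
$$\dim M \leq L\, h\, w_r(q).$$
\begin{proof}
Take an ideal of $\Lambda$ and a monomial order, and consider the initial ideal of its preimage in $k[z_1,\ldots,z_r]$. By Theorem \ref{thm:sperner} this initial ideal is generated by the $z_i^q$ and at most $w_r(q)$ further monomials. Lifting these to a Gr\"obner basis shows that every ideal of $\Lambda$ is generated by $w_r(q)$ elements. By induction on $h$, every submodule of $\Lambda^{\oplus h}$ is generated by $h\,w_r(q)$ elements.

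Write $M=N/N'$ with $N \subset \Lambda^{\oplus h}$. For $0 \leq j<L$ the space $\fn^jM/\fn^{j+1}M$ is a quotient of $\fn^jN/\fn^{j+1}N$. Thus it has dimension at most $h\,w_r(q)$.
\end{proof}
\end{prop}

We first apply this to $H_q(f)$. For that we have to bound the power of $\fm$ that annihilates it.

\begin{lem}
\label{lem:annihilator}
Let $f$ be smooth and put $\lambda = (d-1)\big(1+\frac{n-1}{p}\big)$. There is a constant $c$ independent of $q$ such that $\fm^{\lambda q+c}H_q(f)=0$.
\begin{proof}
Call $\alpha \in \mathbb{N}^n$ admissible if $\alpha=\sum_{j=0}^{e-1}p^j\alpha^{(j)}$ with $\alpha^{(j)} \in \mathbb{N}^n$ and $|\alpha^{(j)}|=p-1$ for all $j$. Then $|\alpha|=q-1$, and the corresponding multinomial coefficient is nonzero in $k$ by Lucas' theorem. By Lemma \ref{lem:commutator}(1) the product $\prod f_i^{\alpha_i}$ annihilates $H_q(f)$.

Put $N=(p+n-1)p^{e-1}$. We claim that every $\gamma \in \mathbb{N}^n$ with $|\gamma| \geq N$ is componentwise at least as large as some admissible $\alpha$. Indeed,
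$$\sum_i \lfloor \gamma_i/p^{e-1} \rfloor \geq |\gamma|/p^{e-1}-n \geq p-1.$$
So there is $\alpha^{(e-1)}$ with $|\alpha^{(e-1)}|=p-1$ such that $\gamma'=\gamma-p^{e-1}\alpha^{(e-1)}$ lies in $\mathbb{N}^n$. This proves the claim for $e=1$. For $e \geq 2$ we have
$$|\gamma'| \geq np^{e-1} \geq (p+n-1)p^{e-2},$$
and the claim follows by induction. We conclude that $J^NH_q(f)=0$.

Let $R=S/(f)$. By smoothness there is $c$ with $R_j \subset JR$ for all $j \geq c$. Since $J$ is generated in degree $d-1$, we get $R_j \subset J^NR$ for $j \geq c+(d-1)N = c+\lambda q$. As $H_q(f)$ is an $R$-module, the lemma follows.
\end{proof}
\end{lem}

This allows us to compare $f$ with its linear sections.

\begin{lem}
\label{lem:contraction}
Let $f'$ be the restriction of $f$ to a linear subspace of codimension $r<n$, and assume $f' \neq 0$. Then $\delta(f) \leq \delta(f')$. If moreover $f$ is smooth, $p \geq n$ and $r=32d^2$, then
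$$\delta(f) \leq \tfrac12\,\delta(f').$$
\begin{proof}
Choose coordinates such that the subspace is defined by $r$ of the variables, and call them $z_1,\ldots,z_r$. Then
$$T_q \xrightarrow{\ f^{q-1}\ } T_q \xrightarrow{\ f\ } T_q$$
is a complex of finite free $\Lambda$-modules with middle homology $H_q(f)$. Its reduction modulo $\fn$ has middle homology $H_q(f')$.

If one of the two matrices has a unit entry, we can split off a summand $\Lambda \xrightarrow{\sim} \Lambda$ without changing either homology. After finitely many steps all entries lie in $\fn$. The middle term then has rank $h=\dim H_q(f')$. Hence $H_q(f)$ is a subquotient of $\Lambda^{\oplus h}$. In particular, $\dim H_q(f) \leq q^r h$, and \eqref{eq:delta} gives the first assertion.

Under the additional hypotheses, Lemma \ref{lem:annihilator} and Proposition \ref{basic-prop} yield
$$\frac{\dim H_q(f)}{q^{n-1}} \leq \frac{\lambda q+c}{q}\cdot\frac{\dim H_q(f')}{q^{n-r-1}}\cdot\frac{w_r(q)}{q^{r-1}}.$$
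By \eqref{eq:delta} and \eqref{eq:width} we obtain $\delta(f) \leq \lambda\beta_r\,\delta(f')$. Finally, $p \geq n$ implies $\lambda \leq 2d$, and \eqref{eq:beta} gives $\beta_r \leq 1/(4d)$.
\end{proof}
\end{lem}

When $d$ is large compared to $\sqrt n$, we need a different subquotient. It consists of a short segment from the middle of each Jordan block.

\begin{lem}
\label{lem:middle}
Let $f$ be smooth, $p>d$, and let $\tau$ be a positive integer. The number of Jordan blocks of $f$ on $T_p$ whose size $b$ satisfies $\tau<b \leq p-\tau-2$ is at most
$$\Big(2(d-1)+\frac{nd}{\tau}\Big)w_n(p).$$
\begin{proof}
Fix a Jordan basis. To the basis vector $f^iv$ in a block of size $b$ we assign the type $(i,l)$, where $l=b-1-i$, and the weight $i-l$. The image of $f^a$ is spanned by the basis vectors with $i \geq a$, and the kernel of $f^a$ by those with $l<a$. Both are $S$-submodules. Therefore, any element of $S$ sends a basis vector of type $(i,l)$ to a combination of basis vectors of types $(i',l')$ with
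\begin{align}
\label{eq:monotone}
i' \geq i, \qquad l' \leq l.
\end{align}

We claim that for $b<p$ the element $f_j \cdot f^iv$ has no component of type $(i,l)$. Applying $\partial/\partial x_j$ to $f^bv=0$ gives
$$b\,f_jf^{b-1}v = -f^b\,\frac{\partial v}{\partial x_j}.$$
Since $b \neq 0$ in $k$, the element $f_jf^{b-1}v$ lies in $f^bT_p$. So it has no component of type $(b-1,0)$. Multiplication by $f^l$ sends distinct basis vectors to distinct basis vectors or to zero, and it sends type $(i,l)$ to type $(b-1,0)$. This proves the claim. Together with \eqref{eq:monotone} it shows that $J$ raises the weight of every basis vector in a block of size less than $p$ by at least one.

Put $h=\lfloor p/2 \rfloor$. Let $N$ be the span of the basis vectors with $l<h$ and $i-l \geq -\tau$. Let $N' \subset N$ be the span of those that in addition satisfy $i \geq h$ or $i-l \geq \tau$. Both are $S$-submodules by \eqref{eq:monotone}. A basis of $M=N/N'$ is given by the vectors with
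$$i<h, \qquad l<h, \qquad -\tau \leq i-l<\tau.$$
They lie in blocks of size $i+l+1 \leq 2h-1<p$. Hence $J^{2\tau}M=0$.

As $p>d$, Euler's formula gives $f \in J$. So $J$ is an $\fm$-primary complete intersection, and it contains all forms of degree larger than $n(d-2)$. It follows that $\fm^{2\tau(d-1)+nd} \subset J^{2\tau}$. Proposition \ref{basic-prop}, applied to the module $\Lambda=T_p$, gives
$$\dim M \leq \big(2\tau(d-1)+nd\big)w_n(p).$$

The weights in a block of size $b$ are $1-b,3-b,\ldots,b-1$. If $b>\tau$, exactly $\tau$ of them lie in $[-\tau,\tau)$. If also $b \leq p-\tau-2$, the corresponding vectors satisfy
$$i,\ l \leq \frac{b+\tau-1}{2} \leq \frac{p-3}{2}<h.$$
Thus each block that we are counting contributes $\tau$ to $\dim M$.
\end{proof}
\end{lem}

Next we pass from $T_p$ to arbitrary powers of $p$.

\begin{lem}
\label{lem:passage}
Let $f$ be smooth, $n \geq 2$ and $1 \leq \tau<p-1$. Let $B$ be the number of Jordan blocks of $f$ on $T_p$ of size larger than $\tau$. Then
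$$\ehk(f) \leq \frac{B}{p^{n-1}}+\frac{(\tau+1)d^2}{p}.$$
\begin{proof}
Put $q'=q/p$ and $a=(\tau+1)q'<q$. The $q'$-th power map is a ring isomorphism from $S$ to $S'=k[x_1^{q'},\ldots,x_n^{q'}]$. Therefore, $f^{q'}$ has the same Jordan type on $S'/(x_1^q,\ldots,x_n^q)$ as $f$ has on $T_p$. Since $S$ is free of rank $q'^n$ over $S'$, the operator $f^{q'}$ has exactly $q'^nB$ blocks of size larger than $\tau$ on $T_q$. A block of $f$ of size at least $a$ splits into $q'$ such blocks of $f^{q'}$. So $f$ has at most $q'^{\,n-1}B$ blocks of size at least $a$ on $T_q$.

It remains to count the short blocks. By smoothness, a general linear combination of the partial derivatives is prime to $f$. After a change of coordinates we may assume that $f,f_1$ is a regular sequence. Let $C=T_q/fT_q$. The dimension of the image of $\ker f^a$ in $C$ is the number of blocks of size at most $a$. By Lemma \ref{lem:commutator}(2) this image is annihilated by $f_1^a$. Its dimension is thus at most
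$$\dim \ker(f_1^a : C \to C) = \dim C/f_1^aC \leq a \dim C/f_1C \leq a\,d(d-1)q^{n-2}.$$
For the last inequality, choose a linear system of parameters of $S/(f,f_1)$. The quotient by their $q$-th powers has dimension $d(d-1)q^{n-2}$ and surjects onto $C/f_1C$. Adding the two counts and dividing by $q^{n-1}$ proves the lemma.
\end{proof}
\end{lem}

The lower bounds only use the Hilbert series of $T_q$. The first of them is the bound of \cite{BC97}, and we include its short proof.

\begin{lem}
\label{lem:lower}
For $n \geq 2$ we have $\ehk(f) \geq d\beta_n$ and
$$\delta(f) \geq \pi\Big(\frac{\sin(\pi/d)}{\pi/d}\Big)^n \geq \pi e^{-2n/d^2}.$$
\begin{proof}
Let $t_j=\dim (T_q)_j$ and $m=\lfloor n(q-1)/2 \rfloor$. Then
$$b_q(f) \geq \sum_{j \leq m}(t_j-t_{j-d}) = t_m+\cdots+t_{m-d+1}.$$
After division by $q^{n-1}$ the right side tends to $d\beta_n$.

For the second bound we evaluate the Hilbert series of $T_q$ at the complex number $\zeta=\exp(2\pi \sqrt{-1}/(dq))$. A block of size $b$ that starts in degree $j$ contributes $\zeta^j(1-\zeta^{db})/(1-\zeta^d)$. This vanishes for $b=q$, and its absolute value is always at most $1/\sin(\pi/q)$. Hence
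$$b_q(f)-a_q(f) \geq \sin\frac{\pi}{q}\cdot\Big|\frac{1-\zeta^q}{1-\zeta}\Big|^n
= \sin\frac{\pi}{q}\cdot\Big(\frac{\sin(\pi/d)}{\sin(\pi/(dq))}\Big)^n.$$
Now divide by $q^{n-1}$ and let $q$ tend to infinity. Finally, the inequality $\log(1-y) \geq -6y/5$ for $0 \leq y \leq 1/4$ gives
$$\frac{\sin(\pi/d)}{\pi/d} = \prod_{j \geq 1}\Big(1-\frac1{d^2j^2}\Big) \geq e^{-\pi^2/(5d^2)} \geq e^{-2/d^2}.$$
\end{proof}
\end{lem}

It remains to combine these estimates.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Bertini's theorem, the restriction of $f$ to a general nonzero linear subspace is again a smooth form. The lower bounds in (1) and (2) are Lemma \ref{lem:lower}.

To finish (1), put $m=\min\{n,p\}$. By the first assertion of Lemma \ref{lem:contraction} we may replace $f$ with its restriction to a general subspace of dimension $m$. The second assertion can then be applied $\lfloor (m-1)/(32d^2) \rfloor$ times. The form obtained at the end satisfies $\delta \leq d$.

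For (2), let $p$ be large and $\tau=\lfloor \sqrt p \rfloor$. There are at most $p^n/(p-\tau-1)$ blocks of size at least $p-\tau-1$ on $T_p$. Moreover, the size $b$ of any block satisfies $(b-1)d \leq n(p-1)$ for degree reasons. If $d>n$, there are therefore no such blocks once $p$ is large in terms of $n$ and $d$. Lemmas \ref{lem:middle} and \ref{lem:passage} give
$$\ehk(f) \leq \frac{\epsilon p}{p-\tau-1}+\Big(2(d-1)+\frac{nd}{\tau}\Big)\frac{w_n(p)}{p^{n-1}}+\frac{(\tau+1)d^2}{p}.$$
The right side does not depend on $f$. By \eqref{eq:width} it tends to $\epsilon+2(d-1)\beta_n$.

We turn to (3). If $u \geq 1/4$, the lower bound follows from (1), since then $u^{-1/2}/2 \leq 1$. If $u \leq 1/4$, then $s(f) \leq 1$, (2) and \eqref{eq:beta} give
$$\delta(f) \geq u^{-1/2}-1 \geq \tfrac12 u^{-1/2}.$$

Since $2\sqrt2<3$, (2) and \eqref{eq:beta} allow us to choose $p_0 \geq n$ with the following property. For $p \geq p_0$ and $2 \leq n' \leq n$, every smooth form $f'$ of degree $d$ in $n'$ variables satisfies
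\begin{align}
\label{eq:base}
\delta(f') \leq \ehk(f') \leq 1+3d/\sqrt{n'}.
\end{align}
If $u \leq 1$, this gives $\delta(f) \leq 4u^{-1/2}$, which is sufficient. If $u \geq 1$, we apply Lemma \ref{lem:contraction} exactly $j=\lfloor (u-1)/32 \rfloor$ times. The resulting form has $n-32d^2j \geq d^2$ variables, so it satisfies $\delta \leq 4$ by \eqref{eq:base}. Thus
$$\delta(f) \leq 4\cdot 2^{-j} \leq 9\cdot 2^{-u/32} \leq 40\,u^{-1/2}e^{-u/100}.$$
In the last step we used $\sqrt u\,2^{-u/64} \leq 4.2$ and $2^{-u/64} \leq e^{-u/100}$.
\end{proof}

\end{document}
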